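\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}
\title{Hausdorff dimension of the boundary of the range\\ and hierarchical system dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the Hausdorff dimension of the topological boundary of the closed range of an arbitrary spherically symmetric L\'evy process on the $p$-adic integers. It is governed by the tail of an entropy series. For a hierarchical system with linearly growing barriers and index $\alpha=\Delta/(T\ln p)$, the boundary has dimension $\alpha$ if $\alpha\le1$. If $1<\alpha<2$, it has dimension $2-\alpha$ whenever it is not empty. If $\alpha\ge2$, it is empty, and the laws of the range at all such temperatures are mutually absolutely continuous.
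\end{abstract}

\section{Introduction}

Relaxation in a system with a hierarchy of energy barriers can be modelled by a random walk on the leaves of a tree \cite{OS}. In the limit of infinitely many levels one obtains a spherically symmetric L\'evy process on the $p$-adic integers $\Zp$. Such processes were studied in \cite{E,AK,Y}. Evans \cite{E} found the Hausdorff and packing dimensions of their ranges, and correct Hausdorff measure functions; see also \cite{AZ,Ko}.

Lukierska-Walasek and Topolski \cite{LT} proposed the dimension of the range as a means of telling relaxation laws apart. For barriers $\Delta_k=\Delta k$ at temperature $T$ they obtained the dimension $\alpha=\Delta/(T\ln p)$, provided that $\alpha<1$. For logarithmic barriers they obtained zero. The method stops at $\alpha=1$. For $\alpha>1$ the range has positive Haar measure, so neither its dimension nor its Hausdorff measure function depends on $\alpha$.

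In this paper we study the \emph{boundary} of the closed range. In the cases treated in \cite{LT} it coincides with the closed range, but it remains a fractal beyond them. We compute its dimension for every sequence of barriers, with no regularity assumption. For regular sequences we give a necessary and sufficient condition for the boundary to be empty, and we show that the range then no longer separates different dynamics. For linear barriers this produces a second critical temperature, equal to half of the first.

On the real line, the question whether the range of a L\'evy process is nowhere dense goes back to Kesten \cite{Ke}; see also \cite{MP}. The series which appears below is the ultrametric form of the entropy integral of Barlow and Hawkes \cite{BH,B}, which decides the continuity of local times. Its relation to covering is to be expected from \cite{DLP}. The dimension of the boundary of the range is known for super-Brownian motion \cite{HMP}. We have not found such a result for L\'evy processes on $\Zp$, even in the stable case.

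Our proofs use the branching structure of visits, an idea due to Knight \cite{Kn} and applied to the covering of trees by Aldous \cite{Al}. They also use martingale measures as in \cite{KP}, and a recursion of the kind used for percolation on trees \cite{L}.

\section{Spherically symmetric L\'evy processes on $p$-adic integers}

We call $K(x,p^{-n})=\{y\in\Zp:\|x-y\|_p\le p^{-n}\}$ a ball of \emph{level} $n$. Let $X$ be a L\'evy process on $\Zp$ with $X(0)=0$, whose L\'evy measure $\nu$ is infinite and is a multiple of Haar measure on every sphere centred at $0$. The process is determined by the sequence
$$a_n=\nu\bigl(\Zp\setminus K(0,p^{-n})\bigr),\qquad 0=a_0\le a_1\le\dots,\qquad a_n\to\infty ,$$
and every such sequence occurs. Put
$$A_n=1+a_n,\qquad h_n=\frac{p^n}{A_n},\qquad H_n=\sum_{j=0}^nh_j,\qquad \sigma_n^2=\sum_{j>n}h_j .$$

\begin{definition}
The closed range $R_t$ is the closure of $X([0,t])$, and $\partial R_t$ is its boundary in $\Zp$.
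\end{definition}

The sets $R_t$ and $X([0,t])$ differ by at most countably many points. The boundary is empty exactly when $R_t$ is clopen, that is, a finite union of balls.

In the proofs we translate $X$ by an independent uniform point and stop it at an independent exponential time $\zeta$ of mean one. We write $R$ for the resulting closed range.

\begin{definition}
A visit of level $n$ is a maximal subinterval of $[0,\zeta)$ on which the process stays in one ball of level $n$. The list of the balls visited, in order and with repetitions, is the skeleton of level $n$. It generates a $\sigma$-field $\FF_n$. The number of visits to a ball $B$ is $N(B)$, and $N_n(x)=N(K(x,p^{-n}))$.
\end{definition}

The $\sigma$-fields $\FF_n$ increase, and $x\in R$ if and only if $N_n(x)\ge1$ for all $n$. The jumps of norm greater than $p^{-n}$ and the killing occur at total rate $A_n$, independently of the smaller jumps. The law of a large jump is invariant under translations by $K(0,p^{-n})$. This gives the \emph{branching property}: given $\FF_n$, the pieces of the path on the visits of level $n$ are independent. Each piece starts at a uniform point of its ball, lasts for an exponential time of rate $A_n$, and makes only the jumps of norm at most $p^{-n}$.

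\begin{lemma}\label{l:law}
Let $k<n$, and let $B'\subset B$ be balls of levels $n$ and $k$. The number $Y$ of visits to $B'$ during one visit to $B$ has the law
$$\PP(Y=0)=1-\theta,\qquad \PP(Y=j)=\theta\eta(1-\eta)^{j-1}\quad(j\ge1),$$
where $\theta=h_k/G_{k,n}$, $\eta=h_n/G_{k,n}$, $G_{k,n}=h_k+V_{k,n}$ and
\begin{equation}\label{e:V}
\frac14\sum_{k<j\le n}h_j\le V_{k,n}\le\sum_{k<j\le n}h_j .
\end{equation}
Moreover, $p^{-n}G_{k,n}$ is the mean time spent in $B'$ during a visit to $B$ which starts in $B'$.
\end{lemma}

\begin{proof}
Define $G_{k,n}$ by the last statement. By the Markov property, $Y$ is geometric given $Y\ge1$. Its conditional mean is $A_np^{-n}G_{k,n}=1/\eta$. With a uniform start, the mean time spent in $B'$ is $p^{k-n}/A_k$. So $\EE Y=h_k/h_n$, which gives $\theta$.

Modulo $p^n$, the visit is a random walk on $p^k\Zp/p^n\Zp$ killed at rate $A_k$. For $k\le j<n$ there are $(p-1)p^{j-k}$ characters of this group which are trivial on $p^{j+1}\Zp$ but not on $p^j\Zp$. The average of such a character over the sphere of radius $p^{-i}$ is $0$, $-1/(p-1)$ or $1$, according as $i<j$, $i=j$ or $i>j$. Its eigenvalue, killing included, is therefore $A_j+\frac p{p-1}(A_{j+1}-A_j)$. Fourier inversion gives
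$$G_{k,n}=h_k+\sum_{j=k}^{n-1}\frac{(p-1)^2p^j}{pA_{j+1}-A_j}.$$
Since $0\le A_j\le A_{j+1}$, the $j$-th term lies between $h_{j+1}/4$ and $h_{j+1}$.
\end{proof}

We shall also use the generating function, in the form
\begin{equation}\label{e:gf}
\frac1{1-\EE s^Y}=\frac1{h_k}\Bigl(\frac{h_n}{1-s}+G_{k,n}-h_n\Bigr).
\end{equation}

\section{Hausdorff dimension of the boundary of the range}

We write $\dim$ and $\Dim$ for the Hausdorff and packing dimensions \cite{F}, and give the empty set dimension $0$. For $n\ge1$ let
$$J_n=\sum_{j\ge n}\frac{\sigma_j}{\sqrt j}\in(0,\infty],\qquad b_n=\frac{p^n\min(1,J_n^2)}{H_n},\qquad \beta_n=\inf_{j\ge n}b_j,$$
and put
$$d=\liminf_{n\to\infty}\frac{\log_pb_n}{n},\qquad D=\limsup_{n\to\infty}\frac{\log_p\beta_n}{n}.$$

\begin{theorem}\label{t:1}
Let $t>0$.
\begin{description}
\item[(i)] If $J_1=\infty$, then almost surely $R_t$ is nowhere dense, $\partial R_t=R_t$ and $\dim\partial R_t=d$.
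\item[(ii)] If $J_1<\infty$, then almost surely $R_t$ has interior points and $\dim\partial R_t\le\max(d,0)$. If $d<0$, then $R_t$ is almost surely clopen. If $d>0$, then
$$\PP(\dim\partial R_t=d)>0 .$$
\item[(iii)] If $d>0$, then $\Dim\partial R_t\le D$ almost surely. Equality holds almost surely in case {\rm(i)}, and with positive probability in case {\rm(ii)}.
\end{description}
\end{theorem}

The dimensions of the range in case (i) are those of Evans \cite{E}. The new formulas are those of case (ii). There equality cannot in general be almost sure, as the next result shows.

\begin{theorem}\label{t:2}
Suppose that $(a_n)$ is strictly increasing and that
\begin{equation}\label{e:reg}
p<\liminf_{n\to\infty}\frac{a_{n+1}}{a_n}\le\limsup_{n\to\infty}\frac{a_{n+1}}{a_n}<\infty .
\end{equation}
Then $J_1<\infty$ and $d=2-\limsup n^{-1}\log_pa_n$. For every $t>0$, each clopen set containing $0$ is equal to $R_t$ with positive probability, and
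$$R_t\ \text{is almost surely clopen}\quad\Longleftrightarrow\quad\sum_n a_np^{-2n}=\infty .$$
In particular, for all such processes with a divergent series, the laws of $R_t$ are mutually absolutely continuous.
\end{theorem}

Without (\ref{e:reg}), the dimension is not determined by the growth exponents of $a_n$. To see this, take $0<\kappa<1$, $n_0=1$, $n_{i+1}=p^{2n_i}$, $v_i=p^{-\kappa n_i}/n_{i+1}$, and
$$A_n=p^{n_{i+1}}/v_i\qquad\text{for }n_i\le n<n_{i+1}.$$
Then $\sigma_n^2\asymp v_i$ for $n_i-1\le n\le n_{i+1}-2$. Hence $J_n^2\asymp p^{-\kappa n_i}$ for $n_i-1\le n\le n_{i+1}/2$, while $J_n^2\ge cn^{-3}$ for the remaining $n$. Thus $d=1-\kappa$. Yet the lower and upper limits of $n^{-1}\log_pa_n$ are $1$ and $\infty$ for every $\kappa$. Also $p^{n_i}\sigma_{n_i}^2\to0$ exponentially in $n_i$, so $J_n$ cannot be replaced by $\sigma_n$ in Theorem~\ref{t:1}.

We now return to the model of Ogielski and Stein, with $\alpha=\Delta/(T\ln p)$. Following \cite{LT}, we represent logarithmic barriers by $a_n=p^{\alpha\ln n}$ and linear barriers by $a_n=p^{\alpha n}$, for $n\ge1$. (In \cite{LT} these exponents are printed with a minus sign, which must be dropped because $a_n$ is nondecreasing.) In the logarithmic case $J_1=\infty$ and $b_n\asymp a_n$, so the dimension is $0$. The linear case is as follows.

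\begin{corollary}\label{c:1}
Let $a_n=p^{\alpha n}$ for $n\ge1$, fix $t>0$, and let $Q_\alpha$ be the law of $R_t$.
\begin{description}
\item[(a)] If $0<\alpha\le1$, then almost surely $\partial R_t=R_t$ has dimension $\alpha$.
\item[(b)] If $1<\alpha<2$, then almost surely $\partial R_t$ is either empty or of dimension $2-\alpha$. Both cases have positive probability.
\item[(c)] If $\alpha\ge2$, then almost surely $\partial R_t$ is empty.
\end{description}
For $\alpha<\alpha'$, the laws $Q_\alpha$ and $Q_{\alpha'}$ are singular if and only if $\alpha\le1$. They are equivalent if and only if $\alpha\ge2$.
\end{corollary}

Put $T_c=\Delta/\ln p$. For $T\ge T_c$, one range determines the temperature. For $T_c/2<T<T_c$, it does so whenever its boundary is not empty. For $T\le T_c/2$, no property of the range is almost sure at one of these temperatures without being so at all of them.

We do not know whether the almost sure alternative in (b) extends to every sequence with $J_1<\infty$ and $d>0$.

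\section{Proof of Theorem \ref{t:1}}

The letters $c,C$ denote positive constants. They are absolute in Lemma~\ref{l:dev}, and may depend on $p$ and $\nu$ elsewhere. All $o(\cdot)$ terms are deterministic.

\subsection{Lower deviations of the number of visits}

Fix $k<n$ and write $h=h_k$, $h'=h_n$, $V=V_{k,n}$, $G=h+V$. By (\ref{e:V}), $h'\le4V$. Let $Y_1,Y_2,\dots$ be independent copies of $Y$, and put
$$S_N=h'(Y_1+\dots+Y_N),\qquad z^2=\EE S_N=hN.$$
Given $\FF_k$, the variable $h_nN_n(x)$ has the law of $S_N$ with $N=N_k(x)$.

\begin{lemma}\label{l:dev}
Let $y\ge0$, $u\ge1$ and $w=\frac12\min(y^2,G)$.
\begin{description}
\item[(a)] If $y\le z$, then $\PP(S_N\le y^2)\le e^{-(z-y)^2/G}$.
\item[(b)] If $z\le y+u\sqrt V$, then $\PP(S_N\le y^2-w)\ge e^{-Cu^2}$.
\item[(c)] If $N\ge1$ and $\sqrt{h(N-1)}\le y+u\sqrt V$, then
$$\EE\bigl[S_N;\ S_N\le y^2+h'\bigr]\ge hN\,e^{-Cu^2}\min\Bigl(1,\frac{y^2+h'}{G}\Bigr)^2 .$$
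\end{description}
\end{lemma}

\begin{proof}
(a) From (\ref{e:gf}) and $(1-e^{-x})^{-1}\le1+1/x$ we get
$$\EE e^{-\lambda S_N}\le\exp\bigl(-\lambda z^2/(1+\lambda G)\bigr).$$
Apply Markov's inequality with $1+\lambda G=z/y$. The case $y=0$ follows by a limit.

(b) Since $1-\theta=V/G\ge\eta/4$, we have
$$\operatorname{Var}(h'Y)=\theta G^2(2-\eta-\theta)\ge\theta G^2/4,\qquad \EE(h'Y)^4\le24\,\theta G^4 .$$
Let $\xi=\EE S_M-S_M$, where $M\theta\ge1$. Then $\EE\xi^4\le C(\EE\xi^2)^2$, so H\"older's inequality gives $\EE\xi^+=\frac12\EE|\xi|\ge c(\EE\xi^2)^{1/2}$. By the Paley--Zygmund inequality, $\PP(\xi\ge cG\sqrt{M\theta})\ge c$.

Note that $N\theta=z^2/G$. If $m\ge1$ is an integer with $z^2\ge2mG$, we can split the $N$ summands into $m$ groups of size at least $N/(2m)$ and apply the last bound to each group. This gives, with an absolute $c_0>0$,
\begin{equation}\label{e:groups}
\PP\bigl(S_N\le z^2-c_0z\sqrt{mG}\bigr)\ge c^m .
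\end{equation}
Take $m=\lceil(2u\sqrt V+\sqrt G)^2/(c_0^2G)\rceil$. There is an absolute $L\ge2$ such that $4mG\le L^2(G+u^2V)$. In particular $m\le L^2u^2$. We distinguish three cases.

If $z\le10Lu\sqrt V$, then $\PP(S_N=0)=(1+h/V)^{-N}\ge e^{-z^2/V}\ge e^{-100L^2u^2}$.

If $z>10Lu\sqrt V$ and $z\ge L\sqrt G$, then $z^2\ge2mG$ and
$$y^2-w\ge z^2-2zu\sqrt V-G/2\ge z^2-c_0z\sqrt{mG}.$$
So (\ref{e:groups}) applies.

If $10Lu\sqrt V<z<L\sqrt G$, then $V<G/100$. Hence $\theta\ge1/2$, $N\le2L^2$ and $h'\le h/8$. Also $y^2-w\ge y^2/2\ge Nh/8$. It is enough that $h'Y_j\le h/8$ for all $j\le N$. Each of these events has probability at least $1-(1-\eta)^{\lfloor h/8h'\rfloor}\ge1-e^{-\theta/16}$.

(c) By symmetry, the left side equals $hN\,\PP\bigl(S_{N-1}+h'(\hat Y-1)\le y^2\bigr)$, where $\hat Y$ is an independent size-biased copy of $Y$. The variable $\hat Y-1$ is the sum of two independent variables $g$ with $\PP(g\ge j)=(1-\eta)^j$, $j\ge0$. For each of them,
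$$\PP(h'g\le w/2)\ge1-\exp\Bigl(-\frac{w/2+h'}{2G}\Bigr)\ge c\min\Bigl(1,\frac{y^2+h'}G\Bigr).$$
Now apply (b) to $S_{N-1}$.
\end{proof}

\subsection{Random measures and uncovered balls}

We observe the process at the levels $k_i=i^2$. Put
$$\ell_i(x)=h_{k_i}N_{k_i}(x),\qquad V_i=V_{k_i,k_{i+1}},\qquad G_i=h_{k_i}+V_i .$$
For each $x$, the sequence $\ell_i(x)$ is a Markov chain with respect to $(\FF_{k_i})$.

\begin{lemma}\label{l:mart}
Fix a ball $B_0$ of level $k_m$ and condition on $\FF_{k_m}$. For $x\in B_0$ and $i\ge m$ let
$$W_i(x)=\prod_{j=m}^{i-1}\varphi_j\bigl(\ell_j(x),\ell_{j+1}(x)\bigr),\qquad\varphi_j\ge0 .$$
Suppose that $(W_i(x))_i$ is a martingale, that $W_i\le M_i$ for nondecreasing constants $M_i$, and that
$$\Gamma_i:=\sum_{j\ge i}p^{k_m-k_j}M_{j+1}<\infty .$$
Then there is a random measure $\mu$, carried by $\{x\in B_0:W_i(x)>0\text{ for all }i\}$, such that
$$\PP(\mu\ne0)\ge1/\Gamma_m,\qquad \EE\sum_{B\text{ of level }k_i}\mu(B)^2\le\Gamma_i\quad(i\ge m).$$
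\end{lemma}

\begin{proof}
Let $\mu_n$ have density $W_n$ with respect to the uniform law on $B_0$. Suppose that $x$ and $x'$ lie in one ball of level $k_j$ but in different balls of level $k_{j+1}$. If $n>j$, the branching property gives
$$\EE W_n(x)W_n(x')=\EE W_{j+1}(x)W_{j+1}(x')\le M_{j+1}.$$
If $n\le j$, the left side is at most $M_n\le M_{j+1}$. Such pairs have measure at most $p^{k_m-k_j}$. Hence $\EE\sum_B\mu_n(B)^2\le\Gamma_i$, the sum being over the balls of level $k_i$.

The martingales $\mu_n(B)$ therefore converge almost surely and in $L^2$. Their limits define $\mu$, with $\EE\mu(B_0)=1$. The sets $\{W_i>0\}$ are clopen and decreasing, so they carry $\mu$. The bound on $\PP(\mu\neq0)$ is the Cauchy--Schwarz inequality.
\end{proof}

By Lemma~\ref{l:dev}, lowering $\sqrt{\ell_i}$ by $u_i\sqrt{V_i}$ in one step costs a factor $e^{-Cu_i^2}$. The next lemma shows that a total descent of about $J_n$ can be made at subexponential cost.

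\begin{lemma}\label{l:u}
There are numbers $u_i\ge1$ with $\sum_{j\le i}u_j^2=o(k_i)$ such that
$$y_i=\sum_{j\ge i}u_j\sqrt{V_j}$$
is infinite if $J_1=\infty$. If $J_1<\infty$, then $y_i$ is finite and $J_{k_i}\le Ck_iy_i$ for $i\ge1$.
\end{lemma}

\begin{proof}
Put
$$s_m^2=\sum_{2^m\le i<2^{m+1}}V_i,\qquad e_m=2^ms_m,\qquad\tau_m=\sum_{l\ge m}e_l.$$
By (\ref{e:V}), $s_m\le\sigma_{4^m}\le2\sum_{l\ge m}s_l$. Summing $\sigma_j/\sqrt j$ over the blocks $4^l\le j<4^{l+1}$ gives
$$\tfrac34\tau_{m+1}\le J_{4^m}\le12\,\tau_m.$$

Choose $\delta_m\in(0,1]$ tending to $0$ as follows. If $J_1=\infty$, let $\sum\delta_me_m=\infty$. Otherwise take $r_0=-1<r_1<r_2<\dots$ with $\sum_{l=m}^{r_m}e_l\ge\tau_m/2$, and put $\delta_l=1/m$ for $r_{m-1}<l\le r_m$. Then $\sum_{l\ge m}\delta_le_l\ge\tau_m/(2m)$ for $m\ge1$.

Set $u_0=1$, and $u_i=1+\delta_m2^m\sqrt{V_i}/s_m$ for $2^m\le i<2^{m+1}$. This block of indices contributes at most $2^{m+1}+2\delta_m^24^m=o(4^m)$ to $\sum u_i^2$. It contributes between $\delta_me_m$ and $2e_m$ to $\sum u_i\sqrt{V_i}$. Finally, $\sigma_{k_i}\le2y_i$. So if $J_1<\infty$ and $2^{m-1}\le i<2^m$, then
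$$J_{k_i}\le4^m\sigma_{k_i}+12\,\tau_m\le(2\cdot4^m+24m)\,y_i .\qedhere$$
\end{proof}

\begin{lemma}\label{l:hole}
Let $B$ be a ball of level $k_m$. On the event $\sqrt{h_{k_m}N(B)}<2y_m$ we have
$$\PP(B\not\subset R\mid\FF_{k_m})\ge p^{-o(k_m)}.$$
\end{lemma}

\begin{proof}
Let $\varphi_i(\ell,\ell')$ be the indicator of $\sqrt{\ell'}\le(\sqrt\ell-2u_i\sqrt{V_i})^+$, divided by the probability of this transition from $\ell$. By Lemma~\ref{l:dev}(b), $\varphi_i\le e^{4Cu_i^2}$. So Lemma~\ref{l:mart} applies with $M_i=p^{o(k_i)}$. Since $k_{i+1}/k_i\to1$, we get $\Gamma_m\le p^{o(k_m)}$. If $W_i(x)>0$ for all $i$, then $\ell_i(x)=0$ for large $i$, and so $x\notin R$.
\end{proof}

\begin{lemma}\label{l:mass}
Let $d>0$, and let $\mu$ be a finite random measure with
\begin{equation}\label{e:energy}
\EE\sum_{B\text{ of level }k_i}\mu(B)^2\le p^{o(k_i)}/\beta_{k_i}.
\end{equation}
Then almost surely every Borel set $F$ with $\mu(F)>0$ has $\dim F\ge d$ and $\Dim F\ge D$.
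\end{lemma}

\begin{proof}
Let $\varepsilon_i$ be the right side of (\ref{e:energy}). The set $\{x:\mu(K(x,p^{-k_i}))>i^2\varepsilon_i\}$ has mean $\mu$-measure at most $i^{-2}$. Now $\beta_n$ is nondecreasing, $k_{i+1}/k_i\to1$, and $\liminf n^{-1}\log_p\beta_n=d$. By the Borel--Cantelli lemma, almost surely the lower and upper limits of $-n^{-1}\log_p\mu(K(x,p^{-n}))$ are at least $d$ and $D$ for $\mu$-almost every $x$. The mass distribution principles for the two dimensions \cite{F} finish the proof.
\end{proof}

\subsection{Upper bounds}

Let $Z_n$ be the number of balls of level $n$ which meet $\partial R$. We claim that almost surely
\begin{equation}\label{e:count}
Z_n\le n^5b_{n-1}\qquad\text{for all large }n .
\end{equation}
If $J_1=\infty$, Lemma~\ref{l:law} gives $\EE Z_n\le p^n/G_{0,n}\le4p\,b_{n-1}$. The claim then follows from Markov's inequality and the Borel--Cantelli lemma.

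Let $J_1<\infty$. We have $G_{k,2k}\le\sigma_{k-1}^2$. Apply Lemma~\ref{l:dev}(a) to each of the $p^{2k}$ balls of level $2k$. By the Borel--Cantelli lemma, almost surely, for all large $k$ and all $x$,
$$\sqrt{h_kN_k(x)}\le\sqrt{h_{2k}N_{2k}(x)}+\sqrt{3k\ln p}\;\sigma_{k-1}.$$
If $x\notin R$, then $N_k(x)=0$ for large $k$. Sum the last inequality over $k=n,2n,4n,\dots$, and use $\sqrt{2k}\,\sigma_{2k-1}\le2\sum_{k\le j<2k}\sigma_j/\sqrt j$. For large $n$, every ball $B$ of level $n$ which is not contained in $R$ then satisfies
\begin{equation}\label{e:small}
h_nN(B)\le C\Lambda_n^2,\qquad\text{where}\quad\Lambda_n=\sqrt n\,\sigma_{n-1}+J_n\le(n+1)J_{n-1}.
\end{equation}
A ball which meets $\partial R$ is visited and is not contained in $R$. By Lemma~\ref{l:law} with $k=0$, we have $\PP(N(B)=j)\le h_n$ for $j\ge1$. So the mean number of visited balls satisfying (\ref{e:small}) is at most $Cp^n\Lambda_n^2$. This is at most $Cn^2b_{n-1}$, because $H_n$ is bounded. Hence (\ref{e:count}) holds.

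From (\ref{e:count}) we get $\dim\partial R\le\max(d,0)$, and $\partial R=\emptyset$ if $d<0$. If $d>0$, then $p^{dj/2}\le b_j\le p^j$ for large $j$. So for large $n$ we have $\beta_n=b_j$ for some $j\in[n,2n/d]$, and $Z_n\le Z_{j+1}\le Cn^5\beta_n$. Thus the upper box dimension of $\partial R$ is at most $D$, and so is its packing dimension.

If $J_1<\infty$, then $\Lambda_n\to0$, because the terms of the convergent series $J_1$ decrease. On the other hand, the average of $h_nN(B)$ over the balls of level $n$ is the total number of visits divided by $A_n$. It tends to $\zeta>0$, by the law of large numbers for the Poisson process. So some ball violates (\ref{e:small}), and $R$ has interior points.

\subsection{Lower bounds}

\emph{The case $J_1=\infty$.} Here $y_m=\infty$, so Lemma~\ref{l:hole} applies to every ball of level $k_m$. By the branching property, a fixed ball of level $k$ is contained in $R$ with probability at most $(1-p^{-o(k_m)})^{p^{k_m-k}}$. This tends to $0$, so $R$ is nowhere dense.

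The occupation measure $\mu$ of the process is nonzero and is carried by $R$. By the Markov property,
\begin{equation}\label{e:occ}
\EE\sum_{B\text{ of level }n}\mu(B)^2=2p^{-n}G_{0,n}\le2p^{-n}H_n .
\end{equation}
The right side is $2/b_n$ in the present case. If $d>0$, Lemma~\ref{l:mass} gives the lower bounds. If $d=0$, there is nothing to prove. The value $d<0$ is impossible here, since $H_n\le2p^n$.

\medskip
\emph{The case $J_1<\infty$ and $d>0$.} Put $q_i=y_i^2+h_{k_i}$. Call a ball of level $k_i$ \emph{admissible} if $0<\ell_i\le q_i$ on it. The whole space is admissible, because $\ell_0=h_0=1$. For $0<\ell\le q_i$ define
$$\varphi_i(\ell,\ell')=\frac{\ell'\,\mathbf 1\{\ell'\le q_{i+1}\}}{\EE[\ell_{i+1};\ \ell_{i+1}\le q_{i+1}\mid\ell_i=\ell]},$$
and put $\varphi_i=0$ otherwise. The products $W_i$, with $m=0$, form a martingale. They vanish outside the admissible balls.

We have $G_i\le q_i$ and $q_{i+1}\le y_{i+1}^2+4V_i\le4q_i$. Since $y_i=y_{i+1}+u_i\sqrt{V_i}$, Lemma~\ref{l:dev}(c) gives
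$$\varphi_i(\ell,\ell')\le\frac{\ell'}{\ell}\,e^{Cu_i^2}\Bigl(\frac{4q_i}{q_{i+1}}\Bigr)^2 .$$
The product telescopes. Using $\ell_i\le q_i$ and Lemma~\ref{l:u}, we obtain
$$W_i\le16^i\exp\Bigl(C\sum_{j<i}u_j^2\Bigr)\frac{q_0^2}{q_i}\le\frac{p^{o(k_i)}}{J_{k_i}^2}.$$
Therefore
$$\Gamma_i\le\sum_{j>i}\frac{p^{o(k_j)}}{b_{k_j}}\le\frac{p^{o(k_i)}}{\beta_{k_i}}.$$
For the last step, bound $b_{k_j}$ below by $\beta_{k_i}$ when $k_j\le4k_i/d$, and by $p^{dk_j/2}$ otherwise. The terms of the second kind add up to at most $Cp^{-k_i}\le C/\beta_{k_i}$. Lemma~\ref{l:mart} now provides a measure $\mu$ which is carried by $R$, satisfies (\ref{e:energy}), and is nonzero with positive probability.

It remains to show that $\mu$ is carried by $\partial R$. We first check that, along a deterministic subsequence of indices $i$, every admissible ball $B$ of level $k_i$ satisfies
\begin{equation}\label{e:adm}
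\PP(B\not\subset R\mid\FF_{k_i})\ge p^{-o(k_i)} .
\end{equation}
If $N(B)\ge2$, then $h_{k_i}N(B)\le2y_i^2$ and Lemma~\ref{l:hole} applies. If $N(B)=1$, a given point of $B$ lies outside $R$ with probability
$$\lim_{n\to\infty}\frac{V_{k_i,n}}{G_{k_i,n}}\ge\frac{\sigma_{k_i}^2}{4\sigma_{k_{i-1}}^2}.$$
The right side is at least $p^{-o(k_i)}$ along a subsequence. Otherwise $\sigma_n$, and with it $J_n$, would decay faster than every exponential, contrary to $d>0$. This proves (\ref{e:adm}).

Fix a ball $B_0$. By (\ref{e:energy}), almost surely $\sum_B\mu(B)^2\le p^{-dk_i/2}$ for large $i$, the sum being over level $k_i$. Balls of positive $\mu$-measure are admissible. So, by the Cauchy--Schwarz inequality, on the event $\mu(B_0)>0$ the ball $B_0$ contains at least $p^{dk_i/3}$ admissible balls of level $k_i$ for all large $i$.

By (\ref{e:adm}) and the branching property, the probability that $B_0$ contains this many admissible balls and is also contained in $R$ is at most
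$$\bigl(1-p^{-o(k_i)}\bigr)^{p^{dk_i/3}},$$
which tends to $0$ along the subsequence. Hence $\PP(\mu(B_0)>0,\ B_0\subset R)=0$. There are countably many balls, so $\mu$ does not charge the interior of $R$. By Lemma~\ref{l:mass} and the upper bounds, almost surely
\begin{equation}\label{e:local}
\dim(\partial R\cap B)=d\quad\text{and}\quad\Dim(\partial R\cap B)=D\quad\text{whenever }\mu(B)>0 .
\end{equation}

\subsection{Passage to a fixed time}\label{s:fixed}

An almost sure statement about $R$ holds for $R_t$ for almost every $t$. Since $R_t$ increases with $t$, this proves everything claimed for $J_1=\infty$. It also proves the existence of interior points for $J_1<\infty$.

Let $J_1<\infty$. The same skeletons have positive probability for the process stopped at $t$ and for the process stopped at $\zeta$. Given the skeleton, the durations of the visits are uniform on the simplex with sum $t$ in the first case. In the second case they are independent exponential variables. Given the durations as well, the pieces of the path have the same law in both cases. Hence, for any \emph{proper} subfamily of the visits, the law of the pieces in the first case is equivalent to their law in the second case conditioned on having total duration less than $t$.

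If the skeleton of level $k$ has at least two entries, then the visits to any one ball $B$ of level $k$ form a proper subfamily. They determine the part of the boundary in $B$. Since $a_k\to\infty$, the skeleton almost surely has at least two entries for large $k$. So every almost sure statement about the sets $\partial R\cap B$ holds for the sets $\partial R_t\cap B$ when the level is large. This gives the remaining upper bounds, and the assertion for $d<0$.

Conversely, suppose that with positive probability there is, at every level, a ball $B$ for which $\partial R\cap B$ has a given property. By (\ref{e:occ}), the largest time spent in a ball of level $k$ tends to $0$ in probability. So for some $k$, some skeleton with at least two entries and some $B$, the property holds with positive probability while the time spent in $B$ is less than $t$. Then it holds for $\partial R_t\cap B$ with positive probability. Applying this to (\ref{e:local}) completes the proof of Theorem~\ref{t:1}. \qed

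\section{Proofs of Theorem \ref{t:2} and Corollary \ref{c:1}}

\begin{proof}[Proof of Theorem \ref{t:2}]
By (\ref{e:reg}), $h_{n+1}\ge ch_n$, and $h_j\le C\rho^{j-n}h_n$ for $j\ge n$ with some $\rho<1$. Hence $G_{k,n}\asymp h_k$, $\sigma_n^2\asymp h_n$ and $b_n\asymp p^nh_n/n$. This gives $J_1<\infty$ and the value of $d$. The series in the theorem diverges together with $\sum1/(p^nh_n)$.

\emph{Covering.} Let $B$ have level $n$, and put $t_j^2=(j+1-n)G_{j,j+1}\ln(4p)$. By Lemma~\ref{l:dev}(a), the conditional probability given $\FF_n$ that
$$\sqrt{h_{j+1}N_{j+1}(x)}<\sqrt{h_jN_j(x)}-t_j\qquad\text{for some }j\ge n\text{ and }x\in B$$
is at most $\sum_{r\ge1}4^{-r}=1/3$. Also $\sum_{j\ge n}t_j\le C\sqrt{h_n}$. So there is an integer $N_*$, independent of $n$, such that the closed range of $N_*$ visits covers $B$ with probability at least $2/3$.

\emph{Clopen sets.} Let $U\ni0$ be clopen. Choose $k$ so large that $U$ is a union of at least two balls of level $k$ and $10N_*h_k<t$. With probability at least $2/3-1/10$, $N_*$ visits to such a ball cover it in total time at most $10N_*/A_k$. Take a skeleton which starts in the ball of $0$ and then runs $N_*$ times around all the balls of $U$. It has positive probability, because $(a_n)$ is strictly increasing. Given this skeleton, with positive probability the visits after the first cover $U$ in total time at most $10N_*h_k<t$. By the equivalence of laws in Section~\ref{s:fixed}, $\PP(R_t=U)>0$. There are only countably many clopen sets, so the last assertion of the theorem follows from the criterion, which we now prove.

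\emph{Divergent series.} For a ball $B$ of level $n$, let
$$g_n(N)=\PP(\partial R\cap B\ne\emptyset\mid N(B)=N),\qquad\gamma_n=\sum_{N\ge1}g_n(N).$$
If $\partial R$ meets $B$, then the closed range of one of the visits has a boundary point, and the other visits do not cover $B$. Hence $g_n(N)\le Ng_n(1)\,3^{-\lfloor(N-1)/N_*\rfloor}$, and so $\gamma_n\le Cg_n(1)$.

Let $B_1,\dots,B_p$ be the balls of level $n+1$ in $B$, and let $I_r$ be the event that $\partial R$ meets $B_r$. Given $N(B)=N$,
$$g_n(N)\le\sum_r\PP(I_r)-\PP(I_1\cap I_2).$$
A single visit to $B$ consists of one visit to $B_1$ followed by one visit to $B_2$ with probability
$$\frac1{p(p-1)}\cdot\frac{A_{n+1}-A_n}{A_{n+1}}\cdot\frac{A_n}{A_{n+1}}\ge c .$$
So for $N=1$ we have $\PP(I_1\cap I_2)\ge c\,g_{n+1}(1)^2\ge c\gamma_{n+1}^2$. Expanding (\ref{e:gf}) in powers of $s$ shows that
$$\sum_{N\ge1}\PP(N(B_1)=j\mid N(B)=N)=h_{n+1}/h_n\qquad(j\ge1).$$
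Summing over $N$, we obtain $\gamma_n\le p(h_{n+1}/h_n)\gamma_{n+1}-c\gamma_{n+1}^2$. For $w_n=p^nh_n\gamma_n$ this gives
$$w_n\le w_{n+1}-\frac{c\,w_{n+1}^2}{p^{n+1}h_{n+1}}.$$
If $w_0>0$, then $w_n$ increases and $1/w_n-1/w_{n+1}\ge c/(p^{n+1}h_{n+1})$. This contradicts the divergence of the series. So $g_0(1)=0$, and $\partial R$ is almost surely empty. By Section~\ref{s:fixed}, so is $\partial R_t$.

\emph{Convergent series.} Let $U_n$ be the number of balls of level $n$ with exactly one visit. Then $\EE U_n=p^nh_n/G_{0,n}^2\asymp p^nh_n$. Consider two balls of level $n$ whose smallest common ball has level $k<n$. Given $\FF_{k+1}$, their numbers of visits are independent. Each equals $1$ with conditional probability at most $h_n/h_{k+1}$. This is trivial if $k+1=n$, and otherwise it follows from $N\theta\eta(1-\theta)^{N-1}\le\eta$. Therefore
$$\EE U_n^2\le\EE U_n\Bigl(1+\sum_{k<n}p^{n-k}\frac{h_n}{h_{k+1}}\Bigr)\le C(\EE U_n)^2\sum_{k\le n}\frac1{p^kh_k},$$
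and so $\PP(U_n\ge1)\ge c$.

A ball with one visit has an unvisited ball of the next level inside it with probability at least $V_{n,n+1}/G_{n,n+1}\ge c$. Thus, with probability bounded away from zero, $R$ is not a union of balls of level $n$. These events decrease with $n$, and on their intersection $\partial R\ne\emptyset$. By Section~\ref{s:fixed}, $\PP(\partial R_t\ne\emptyset)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
If $\alpha\le1$, then $J_1=\infty$. We have $b_n\asymp p^{\alpha n}$ for $\alpha<1$, and $b_n\asymp p^n/n$ for $\alpha=1$. This gives (a). For $\alpha>1$, Theorems \ref{t:1} and \ref{t:2} apply with $d=2-\alpha$. They give (c), and all of (b) except the almost sure alternative.

To prove the alternative, replace $a_n$ by $p^{\alpha n}-1$. Only the positive rate of the jumps of norm one changes, so the laws of the path on $[0,t]$ are equivalent. Now $A_n=p^{\alpha n}$, and every visit is a rescaled copy of the process stopped at $\zeta$. So a ball with exactly one visit contains a part of $\partial R$ of dimension $2-\alpha$ with a probability $\pi>0$ which does not depend on the level.

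Fix a ball $B_0$. Let $\mathcal V_n$ be the event that some visited ball of level $n$ in $B_0$ contains an unvisited ball of level $n+1$. Let $\mathcal U_n$ be the event that some ball of level $n+1$ in $B_0$ has exactly one visit. If $\partial R$ meets $B_0$, then $\mathcal V_n$ occurs infinitely often.

The parameters $\theta,\eta$ for consecutive levels do not depend on $n$, and
$$N\theta\eta(1-\theta)^{N-1}\ge\theta\eta(1-\theta)^N\qquad(N\ge1).$$
So the branching property gives, with the sum over the visited balls of level $n$ in $B_0$,
$$\PP(\mathcal U_n\mid\FF_n)\ge c\min\Bigl(1,\sum_B(1-\theta)^{N(B)}\Bigr)\ge c\,\PP(\mathcal V_n\mid\FF_n).$$
By the conditional Borel--Cantelli lemma, $\mathcal U_n$ occurs infinitely often almost surely on $\{\partial R\cap B_0\neq\emptyset\}$. On $\mathcal U_n$ we have $\PP(\dim(\partial R\cap B_0)=2-\alpha\mid\FF_{n+1})\ge\pi$. L\'evy's zero--one law shows that almost surely $\partial R\cap B_0$ is empty or has dimension $2-\alpha$. Section~\ref{s:fixed} transfers this to $R_t$.

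Finally let $\alpha<\alpha'$. If $\alpha'\le1$, the two ranges have different dimensions. If $\alpha\le1<\alpha'$, only the second has interior points. In both cases the laws are singular. If $\alpha>1$, both laws have an atom at $\Zp$, so they are not singular. If $1<\alpha<2$, the event $\dim\partial R_t=2-\alpha$ has positive probability under $Q_\alpha$ and probability zero under $Q_{\alpha'}$, so the laws are not equivalent. If $\alpha\ge2$, they are equivalent by Theorem~\ref{t:2}.
\end{proof}

\end{document}
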